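\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}{\mathbf n}
\newcommand{\sd}{\mathsf d}

\begin{document}

\title[The bead-spring-chain model with inertia]{The Hookean bead-spring-chain model with inertia:\\
a short proof of global existence and of the small-mass limit}
\author{Claude}
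\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"uli and Yahiaoui introduced a coupled Oseen--Fokker--Planck system for dilute solutions of
bead-spring chains with inertia. Their main result is that the system has global weak solutions for
large data, and that these equilibrate in momentum space as the mass of the beads tends to zero.
We give a short proof of both assertions under the same hypotheses. A single chain rule shows that
the probability density depends continuously on the fluid velocity and is positive almost everywhere.
Existence then follows from Schauder's theorem, and strong convergence in the small-mass limit
follows by comparing two energy identities. No strong compactness theorem for the density is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the kinetic theory of dilute polymeric fluids a molecule is often represented by $J+1\ge2$ beads,
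located at points $r_1,\dots,r_{J+1}$ of the flow domain and joined by springs
$q_j=r_{j+1}-r_j$; see \cite{BCAH}. S\"uli and Yahiaoui \cite{SY} studied a model of this kind in
which each bead has mass $\eps^2>0$ and the solvent obeys a linearized Navier--Stokes equation.
We begin by recalling it.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded open convex set with $C^2$ boundary and outward
unit normal $\nu$, and let $T,\mu>0$. The velocity $u$ and the pressure $\pi$ solve the Oseen system
\begin{equation}\label{eq:oseen}
\begin{gathered}
\pd_tu+(b\cdot\nabla)u-\mu\Delta u+\nabla\pi=\nabla\cdot\KK,\qquad \nabla\cdot u=0
\qquad\text{in }(0,T)\times\Omega,\\
u|_{\pd\Omega}=0,\qquad u(0)=u_0 .
\end{gathered}
\end{equation}
The field $b\in L^\infty((0,T)\times\Omega)^d$ is divergence-free, and
$u_0\in W_0^{1-2/z,z}(\Omega)^d$ is solenoidal, with $z\in(d,d+1)$. As usual, `solenoidal' includes
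the vanishing of the normal trace, without which the initial condition could not be attained.

Put $N:=(J+1)d$, $G:=\Omega^{J+1}$ and $Q:=(0,T)\times G$. Let $x:=\frac1{J+1}\sum_jr_j$ be the
centre of mass, and let $B$ be the linear bijection of $\R^N$ with $r=B(q,x)$. If $\rho(t,r)\ge0$ is
the density of the bead positions, extended by zero outside $G$, then the extra stress is the
conditional expectation
\begin{equation}\label{eq:K}
\KK[\rho](t,x):=\frac{\mathfrak A[\rho](t,x)}{\mathfrak B[\rho](t,x)}
:=\frac{\int\sum_{j=1}^JF(q_j)\otimes q_j\;\rho(t,B(q,x))\dd q}{\int\rho(t,B(q,x))\dd q},
\qquad \frac00:=0 .
\end{equation}
For Hookean springs the force $F(q_j)$ is a multiple of $q_j$. We use only that $F$ is measurable
and bounded on $\Omega-\Omega$, so that $|\KK[\rho]|\le K_0$ with $K_0$ independent of $\rho$.
The beads are reflected elastically at the wall and otherwise follow the Langevin equation
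\begin{equation}\label{eq:sde}
\eps\dot r=v,\qquad \eps\dot v=E-\eps^{-1}v+\sqrt{2\beta}\,\dot W .
\end{equation}
Here $\beta>0$, $W$ is a Brownian motion and, with $q_0=q_{J+1}=0$, the force $E=E[u]$ is given by
\[
E_j(t,r):=q_j-q_{j-1}+u(t,r_j),\qquad j=1,\dots,J+1 .
\]
Since $u$ depends on the law of $r$, this is a McKean--Vlasov diffusion.

The main result of \cite{SY} has two parts: global weak solutions exist for all initial densities of
finite relative entropy, and the solutions converge as $\eps\to0$ to a solution of an
Oseen--Smoluchowski system. Our purpose is to give a short proof of both parts, which are stated
below as Theorems \ref{thm:ex} and \ref{thm:sm}. The proof in \cite{SY}, the only one known to us,
constructs the density through a Galerkin scheme, a parabolic regularization and an iteration. To pass
to the limit in the quotient \eqref{eq:K} it uses the hypoelliptic compactness method of DiPerna and
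Lions \cite{DL} for fixed $\eps$, and the Div-Curl lemma, following Carrillo and Goudon \cite{CG},
for $\eps\to0$. Boundary traces are treated separately, by commutator estimates.

None of these tools is needed. For a given force the Fokker--Planck equation is linear, and it is
solved by the Riesz representation theorem. All the estimates that we need come from one chain rule.
They show that the density is a continuous function of $u$, so the compactness of the Oseen solution
operator suffices for existence. In the small-mass limit the density and its weak limit satisfy the
same energy identity, and this forces strong convergence. Apart from textbook material we import
only an $L^p$ estimate for the linear Stokes system, the same one as in \cite{SY}.

We also prove that the densities are positive almost everywhere. The quotient \eqref{eq:K} is
discontinuous where its denominator vanishes, so a fact of this kind is needed to identify the limit
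of the stresses; the point is passed over in step (iii) of \cite[\S4.4]{SY}.

The individual devices have precedents. The existence argument is J.-L.~Lions' \cite{Lions}; it was
applied to kinetic Fokker--Planck equations by Degond \cite{Degond} and Carrillo \cite{Carrillo}, and
more recently in \cite{AAMN,Valentini}. Traces with the weight $(v\cdot\nu)^2$ and renormalized Green
formulae go back to Mischler \cite{M00,M10}; see also \cite{Silvestre}, and \cite{NV} for the
sharpness of that weight. The work closest to our linear theory is that of Zhu \cite{Zhu} and
Valentini \cite{Valentini}, who prove well-posedness with specular reflection in $C^{1,1}$ domains.
Here $G$ has edges and $E$ may be unbounded in time, so we give a direct proof. It uses approximation
by dilation, a classical device (cf.~\cite{AAMN}), which in a convex space-time cylinder produces no
commutator. The positivity argument adapts an idea from the intermediate-value lemma of Golse, Imbert,
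Mouhot and Vasseur \cite{GIMV}. For a related conditional McKean--Vlasov equation, Bossy and Jabir
\cite{BJ} control the denominator by Maxwellian lower bounds instead. Finally, the identification of a
diffusion limit through two moment equations is standard (see \cite{CG}, and \cite{CH} for a treatment
of specular reflection), as is the use of an energy identity to improve weak convergence.

Section \ref{sec:statement} formulates the Fokker--Planck equation and states the results.
Section \ref{sec:FP} solves that equation for a given force, and Section \ref{sec:coupled} treats the
coupled system. Section \ref{sec:trace} proves the chain rule and the existence of traces,
independently of Sections \ref{sec:FP} and \ref{sec:coupled}. Section \ref{sec:SM} deals with the
small-mass limit. We do not repeat the formal approximation that leads, in \cite[\S7]{SY}, from the
limit system to the classical Hookean model.

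\section{The Fokker--Planck equation and statement of the results}\label{sec:statement}

For a constant $\kappa>0$ we consider the equation
\begin{equation}\label{eq:FP}
\pd_t\varrho+\frac1\eps\bigl(v\cdot\nabla_r\varrho+E\cdot\nabla_v\varrho\bigr)
=\frac{\kappa}{\eps^2}\,\nabla_v\cdot\Bigl(\nabla_v\varrho+\frac v\beta\,\varrho\Bigr)
\qquad\text{in }Q\times\R^N .
\end{equation}
The kinetic equation written in \cite[\S3]{SY} has $\kappa=\beta^2$. The equation \eqref{eq:sde}, and
the limit equation written in \cite[\S6]{SY}, correspond to $\kappa=\beta$. Keeping $\kappa$ free
covers both normalizations.

Let $\Gamma_j$ be the face of $G$ on which $r_j\in\pd\Omega$ and $r_i\in\Omega$ for $i\ne j$. On
$\Gamma_j$, let $R_j$ be the reflection that replaces $v_j$ by $v_j-2(v_j\cdot\nu(r_j))\nu(r_j)$ and
fixes the other variables. A function is \emph{specular} if its values on $\Gamma_j$ are invariant
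under $R_j$, for every $j$. The boundary condition for \eqref{eq:FP} is that $\varrho$ be specular.

We work with $f:=\varrho/M$, where $M(v):=(2\pi\beta)^{-N/2}e^{-|v|^2/2\beta}$, and write
\[
\av{g}:=\int_{\R^N}gM\dd v,\qquad \mathrm dm:=M\dd v\dd r,\qquad (f,g):=\int f\cdot g\dd m,\qquad
Y:=\pd_t+\frac1\eps\,v\cdot\nabla_r,\qquad \D:=\frac1\eps\nabla_v .
\]
The measure $m$ on $G\times\R^N$ is finite. Let $H:=L^2(m)$, with norm $\|\cdot\|$. Let
$X:=W^{1,2}(\R^N;M\dd v)$, in which $C_c^\infty(\R^N)$ is dense, and let $V:=L^2(G;X)$.
As $vM=-\beta\nabla M$, integration by parts gives
$\av{|v|^2\psi^2}=\beta N\av{\psi^2}+2\beta\av{\psi\,v\cdot\nabla\psi}$ for $\psi\in C_c^\infty$.
By the same integration by parts, Young's inequality and density,
\begin{equation}\label{eq:gauss}
\av{v\psi}=\beta\av{\nabla\psi},\qquad \av{|v|^2\psi^2}\le C\|\psi\|_X^2\qquad\text{for all }\psi\in X .
\end{equation}

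Denote by $C^1_b$ the $C^1$ functions on $\overline Q\times\R^N$ that are bounded together with their
first derivatives, and by $\cT$ the specular functions in $C^1_b$. The weak form of \eqref{eq:FP},
with its boundary condition and the initial datum $f_0$, is
\begin{equation}\label{eq:weak}
(f(t),\varphi(t))-(f_0,\varphi(0))=\int_0^t\bigl[(f,Y\varphi)-(\kappa\D f-fE,\D\varphi)\bigr]\dd\tau
\qquad\forall\,\varphi\in\cT,\ t\in[0,T].
\end{equation}
We call $f$ an \emph{energy solution} if it satisfies \eqref{eq:weak} and belongs to
$C([0,T];H)\cap L^2(0,T;V)$. With $\cF(s):=s(\log s-1)+1$, the hypothesis on the initial datum is
\begin{equation}\label{eq:ini}
f_0\ge0,\qquad \int f_0\dd m=1,\qquad \int\cF(f_0)\dd m<\infty .
\end{equation}
For the velocity we set $\sigma:=\min(2+\frac4d,z)>d$ and
\[
\cW:=L^\sigma(0,T;W^{1,\sigma}_0(\Omega)^d)\cap W^{1/2,\sigma}(0,T;L^\sigma(\Omega)^d).
\]
This space is embedded in $C([0,T];L^\sigma(\Omega)^d)$. By the Aubin--Lions--Simon theorem
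\cite{Simon} it is compactly embedded in $L^2(0,T;C^{0,\theta}(\overline\Omega)^d)$ for
$0<\theta<1-d/\sigma$.

\begin{theorem}[Global existence]\label{thm:ex}
Let $\eps>0$ and assume \eqref{eq:ini}. There exist $u\in\cW$ and $f\in C([0,T];L^1(m))$, with
\[
f>0\ \text{a.e.},\qquad \int f(t)\dd m=1,\qquad \sqrt f\in L^2(0,T;V),\qquad
|v|^2f\in L^\infty(0,T;L^1(m)),
\]
such that $u$ is the weak solution of \eqref{eq:oseen} with $\KK=\KK[\av f]$, and $f$ satisfies
\eqref{eq:weak} with $E=E[u]$. Moreover $\|u\|_\cW\le C$ and
\begin{equation}\label{eq:entropy}
\int\cF(f(t))\dd m+\frac{\kappa}{2\eps^2}\int_0^t\!\!\int\frac{|\nabla_vf|^2}{f}\dd m\dd\tau
\le\int\cF(f_0)\dd m+C\qquad\forall\,t\in[0,T],
\end{equation}
with $C$ independent of $\eps$ and $f_0$. If $f_0\in H$, then $f$ is an energy solution and has a
specular boundary trace.
\end{theorem}

The test functions in \cite{SY} take their values in the space $W^{s,2}_*$ of specular functions in
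$W^{s,2}(G\times\R^N)$, $s>N+1$. They are admissible in \eqref{eq:weak} by Sobolev embedding and
approximation in time. Since $|v|f$, $\D f$ and $fE$ lie in $L^2(0,T;L^1(m))$, the equation also gives
$M\pd_tf\in L^2(0,T;(W_*^{s,2})')$.

In the small-mass limit we take, as in \cite{SY}, a square-integrable datum that does not depend on $v$.
The limit equation is
\begin{equation}\label{eq:limit}
\pd_t\eta+\nabla_r\cdot\cJ=0,\qquad \cJ:=\frac\beta\kappa\bigl(\eta E-\beta\nabla_r\eta\bigr),\qquad
\cJ_j\cdot\nu(r_j)=0\ \text{on }\Gamma_j,\qquad\eta(0)=\eta_0 .
\end{equation}
A weak solution of \eqref{eq:limit} is a function $\eta\in C([0,T];L^2(G))\cap L^2(0,T;W^{1,2}(G))$ with
$\int_G(\eta(t)-\eta_0)\phi\dd r=\int_0^t\!\int_G\cJ\cdot\nabla\phi\dd r\dd\tau$ for all $t$ and all
$\phi\in W^{1,2}(G)$.

\begin{theorem}[Small-mass limit]\label{thm:sm}
Let $f_0=\eta_0(r)$, where $\eta_0\in L^2(G)$ is a probability density. Let $(u_\eps,f_\eps)$ be
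solutions of the coupled system in which $f_\eps$ is an energy solution, for instance those of
Theorem \ref{thm:ex}. Every sequence $\eps\to0$ has a subsequence along which, for all $p<\infty$,
\begin{gather*}
u_\eps\to u\ \text{ in }\cW,\qquad
f_\eps\to\eta\ \text{ in }L^p(0,T;H),\qquad f_\eps(t)\to\eta(t)\ \text{ in }H\text{ for every }t,\\
\eps^{-1}\av{vf_\eps}\to\cJ\ \text{ in }L^2(Q),\qquad
\av{v\otimes v\,f_\eps}\to\beta\eta\,\mathbb I\ \text{ in }L^2(Q).
\end{gather*}
Here $\eta=\eta(t,r)$ is positive a.e., has unit mass, and is the unique weak solution of
\eqref{eq:limit} with $E=E[u]$, and $u$ is the weak solution of \eqref{eq:oseen} with $\KK=\KK[\eta]$.
\end{theorem}

In particular $\varrho_\eps=Mf_\eps\to M\eta$ in $L^1(Q\times\R^N)$, which is equilibration in
momentum space.

\section{Solution of the Fokker--Planck equation for a given force}\label{sec:FP}

In this section $E$ is any element of $L^2(0,T;C(\overline G)^N)$, and
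$\alpha(t):=\|E(t)\|^2_{L^\infty(G)}$, so that $\alpha\in L^1(0,T)$. Our tool is the following lemma,
which is proved in Section \ref{sec:trace}.

\begin{lemma}[Chain rule]\label{lem:chain}
Suppose that $f_0\in H$, $f\in L^2(0,T;V)$ and $P\in L^2(0,T;H)^N$ satisfy
\begin{equation}\label{eq:hyp}
\int_0^T\bigl[(f,Y\varphi)-(P,\D\varphi)\bigr]\dd\tau+(f_0,\varphi(0))=0
\qquad\text{for all $\varphi\in\cT$ with $\varphi(T)=0$}.
\end{equation}
Then $f\in C([0,T];H)$ and $f(0)=f_0$. For every $\Phi\in C^2(\R)$ with $\Phi''$ bounded, every
$\varphi\in\cT$ and every $t\in[0,T]$,
\begin{equation}\label{eq:chain}
(\Phi(f(t)),\varphi(t))-(\Phi(f_0),\varphi(0))
=\int_0^t\bigl[(\Phi(f),Y\varphi)-(P,\D(\Phi'(f)\varphi))\bigr]\dd\tau .
\end{equation}
\end{lemma}

An energy solution satisfies \eqref{eq:hyp} with $P=\kappa\D f-fE$. The choice $\varphi=1$ gives
\begin{equation}\label{eq:ident}
\int\Phi(f(t))\dd m+\int_0^t\!\!\int\Phi''(f)\,(\kappa\D f-fE)\cdot\D f\dd m\dd\tau=\int\Phi(f_0)\dd m .
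\end{equation}
If $\Phi$ is convex, Young's inequality turns this into
\begin{equation}\label{eq:master}
\int\Phi(f(t))\dd m+\frac\kappa2\int_0^t\!\!\int\Phi''(f)|\D f|^2\dd m\dd\tau
\le\int\Phi(f_0)\dd m+\frac1{2\kappa}\int_0^t\alpha\int f^2\Phi''(f)\dd m\dd\tau .
\end{equation}
When $f\ge0$ it is enough to specify $\Phi$ on $[0,\infty)$.

\subsection{Square-integrable initial data}

\begin{lemma}\label{lem:L2}
For each $f_0\in H$ there is a unique energy solution $f=:S_Ef_0$. It satisfies
\begin{equation}\label{eq:L2}
\|f(t)\|^2+\kappa\int_0^t\|\D f\|^2\dd\tau\le\|f_0\|^2\exp\Bigl(\frac1\kappa\int_0^t\alpha\dd\tau\Bigr).
\end{equation}
The linear map $f_0\mapsto f(t)$ preserves mass and nonnegativity and is a contraction in $L^1(m)$.
The map $E\mapsto S_Ef_0$ is continuous from $L^2(0,T;C(\overline G)^N)$ to $C([0,T];H)$.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\cH$ be the Hilbert space with norm
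$\|g\|_\cH^2:=\int_0^T[(1+\alpha)\|g\|^2+\|\D g\|^2]\dd\tau$. For $\varphi\in\cT$ with $\varphi(T)=0$,
define $A\varphi\in\cH$ by
\[
(g,A\varphi)_\cH=\int_0^T\bigl[-(g,Y\varphi)+(\kappa\D g-gE,\D\varphi)\bigr]\dd\tau\qquad\forall\,g\in\cH .
\]
As $\varphi$ is specular, the divergence theorem gives $(\varphi,v\cdot\nabla_r\varphi)=0$. With the
bounded function $\lambda(t):=\frac2\kappa\int_0^t(1+\alpha)\dd\tau$ we therefore have
\begin{align*}
(e^\lambda\varphi,A\varphi)_\cH
&=\tfrac12\|\varphi(0)\|^2+\int_0^Te^\lambda\Bigl[\frac{1+\alpha}\kappa\|\varphi\|^2
+\kappa\|\D\varphi\|^2-(\varphi E,\D\varphi)\Bigr]\dd\tau\\
&\ge\tfrac12\|\varphi(0)\|^2+\tfrac12\min(\kappa,\kappa^{-1})\|\varphi\|_\cH^2 .
\end{align*}
Hence $\|\varphi(0)\|\le C\|A\varphi\|_\cH$, and $A\varphi\mapsto(f_0,\varphi(0))$ is a well-defined
bounded functional on the range of $A$. Let $f\in\cH$ represent it. Then \eqref{eq:hyp} holds with
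$P=\kappa\D f-fE$, which is square-integrable because of the weight $1+\alpha$. By Lemma
\ref{lem:chain} with $\Phi(s)=s$, the function $f$ is an energy solution.

\emph{Estimates.} Taking $\Phi(s)=s^2$ in \eqref{eq:master} and applying Gronwall's lemma gives
\eqref{eq:L2}, and hence uniqueness. Taking $\Phi(s)=(s^2+\delta^2)^{1/2}$, for which
$s^2\Phi''(s)\le\delta$, and letting $\delta\to0$ gives $\int|f(t)|\dd m\le\int|f_0|\dd m$. Mass is
conserved, by \eqref{eq:weak} with $\varphi=1$. If $f_0\ge0$ it follows that
$\int|f(t)|\dd m\le\int f(t)\dd m$, so $f(t)\ge0$.

\emph{Continuity.} Let $f'=S_{E'}f_0$. The difference $h=f-f'$ satisfies \eqref{eq:hyp} with zero
initial datum and $P=\kappa\D h-hE-f'(E-E')$. Lemma \ref{lem:chain} and Young's inequality yield
\[
\|h(t)\|^2=-2\int_0^t(P,\D h)\dd\tau
\le\frac1\kappa\int_0^t\bigl[\alpha\|h\|^2+\|E-E'\|_{L^\infty(G)}^2\|f'\|^2\bigr]\dd\tau .
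\]
We conclude by \eqref{eq:L2} for $f'$ and Gronwall's lemma.
\end{proof}

\subsection{Positivity}

For $\delta>0$ and $s\ge0$ let $\Phi_\delta(s):=\delta/(s+\delta)$. Then $0\le\Phi_\delta\le1$ and
$(\Phi_\delta')^2\le\Phi_\delta''$. As $\delta\to0$,
\begin{equation}\label{eq:Phid}
\Phi_\delta(s)\to\mathbf 1_{\{s=0\}},\qquad s\Phi_\delta'(s)\to0,\qquad s^2\Phi_\delta''(s)\to0,
\end{equation}
pointwise, and all three functions are bounded by $2$ in modulus. Recall also that an indicator
function $\chi\in W^{1,2}_{\rm loc}$ has zero gradient, because $\chi=\chi^2$ implies
$(1-2\chi)\nabla\chi=0$.

\begin{lemma}\label{lem:pos}
If $f_0\in H$ is nonnegative and not a.e.\ zero, then $f=S_Ef_0>0$ a.e.\ in $Q\times\R^N$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of $\{f=0\}$. By \eqref{eq:master} with $\Phi=\Phi_\delta$, the functions
$\D\Phi_\delta(f)$ are bounded in $L^2(0,T;H)$, so they converge weakly to $\D\chi$. Thus $\chi$ is an
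indicator with a square-integrable $v$-gradient. Consequently $\D\chi=0$ and $\chi=\chi(t,r)$.

Now take $0\le\varphi\in C_c^\infty(Q\times\R^N)$ in \eqref{eq:chain}. Since
$(\kappa\D f-fE)\cdot\D f\ge-\alpha f^2/4\kappa$,
\[
\int_0^T(\Phi_\delta(f),Y\varphi)\dd\tau\ge\int_0^T\Bigl[\bigl(\kappa\D\Phi_\delta(f)-f\Phi_\delta'(f)E,\D\varphi\bigr)
-\frac{\alpha}{4\kappa}\bigl(f^2\Phi_\delta''(f),\varphi\bigr)\Bigr]\dd\tau .
\]
The right-hand side tends to $0$, by \eqref{eq:Phid} and $\D\Phi_\delta(f)\rightharpoonup0$. Hence
$\int_0^T(\chi,Y\varphi)\dd\tau\ge0$. Given $\xi\in\R^N$, choose $\varphi=\phi(t,r)\psi(v)$ with
$\phi,\psi\ge0$, $\av\psi=1$ and $\av{v\psi}=\eps\xi$. This gives
\[
\int_Q\chi\,(\pd_t\phi+\xi\cdot\nabla_r\phi)\dd r\dd t\ge0\qquad\text{for every }\xi\in\R^N,
\]
which is possible only if $\int_Q\chi\nabla_r\phi\dd r\dd t=0$. As $G$ is connected, $\chi$ depends on
$t$ alone. Finally, $f(t)$ has positive mass for every $t$, so $\chi=0$.
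\end{proof}

\subsection{Initial data with finite entropy}

\begin{lemma}\label{lem:L1}
Assume \eqref{eq:ini}. There is a continuous map $E\mapsto f=S_Ef_0$ from $L^2(0,T;C(\overline G)^N)$ to
$C([0,T];L^1(m))$, which agrees with that of Lemma \ref{lem:L2} if $f_0\in H$, such that $f$ satisfies
\eqref{eq:weak}, is positive a.e.\ and has unit mass. Moreover $|v|^2f\in L^\infty(0,T;L^1(m))$,
$\sqrt f\in L^2(0,T;V)$, and
\begin{equation}\label{eq:ent}
\int\cF(f(t))\dd m+2\kappa\int_0^t\|\D\sqrt f\|^2\dd\tau\le\int\cF(f_0)\dd m+\frac1{2\kappa}\int_0^t\alpha\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$ let $f_0^k:=\min(f_0,k)\in H$ and $f^k:=S_Ef_0^k$. By Lemma \ref{lem:L2}, the $f^k$ increase
with $k$ and converge in $C([0,T];L^1(m))$, \emph{uniformly with respect to $E$}. Their limit $f$ is
therefore a continuous function of $E$, and it is the energy solution if $f_0\in H$. It has unit mass,
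and $f\ge f^1>0$ a.e.\ by Lemma \ref{lem:pos}.

Apply \eqref{eq:master} to $f^k$ with $\Phi(s)=\cF(s+\delta)$, for which $s^2\Phi''(s)\le s$, and let
$\delta\to0$. Since $f^k$ has mass at most $1$ and $\cF(f_0^k)\le\cF(f_0)$, we obtain \eqref{eq:ent}
with $f^k$ in place of $f$. Now $\sqrt{f^k}\to\sqrt f$ in $C([0,T];H)$, so
$\D\sqrt{f^k}\rightharpoonup\D\sqrt f$ in $L^2(0,T;H)$, and \eqref{eq:ent} follows by lower
semicontinuity. The inequality $|v|^2f/4\beta\le e^{|v|^2/4\beta}+\cF(f)$ then bounds the second moment.
Finally, $\D f^k=2\sqrt{f^k}\,\D\sqrt{f^k}$ converges weakly in $L^1$ to $\D f$. The other terms in
\eqref{eq:weak} converge by dominated convergence, because $0\le f^k\le f$.
\end{proof}

\section{Solution of the coupled Oseen--Fokker--Planck system}\label{sec:coupled}

\subsection{The Oseen system}

We use the following estimate of Koch and Solonnikov \cite[pp.~3067--3069]{KS}, in the form in which it
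is used in \cite[\S4.3]{SY}. \emph{If $\mathbb G\in L^\sigma((0,T)\times\Omega)^{d\times d}$ and
$u_0\in W_0^{1-2/\sigma,\sigma}(\Omega)^d$ is solenoidal, then the weak solution of the Stokes system
$\pd_tu-\mu\Delta u+\nabla\pi=\nabla\cdot\mathbb G$, $\nabla\cdot u=0$, $u|_{\pd\Omega}=0$, $u(0)=u_0$
satisfies}
\begin{equation}\label{eq:KS}
\|u\|_\cW\le C\bigl(\|\mathbb G\|_{L^\sigma}+\|u_0\|_{W^{1-2/\sigma,\sigma}}\bigr).
\end{equation}

Let $\KK\in L^\sigma((0,T)\times\Omega)^{d\times d}$. By the standard energy theory
\cite[Ch.~III]{Temam}, the system \eqref{eq:oseen} has a unique weak solution $u=:\cU(\KK)$ in
$L^\infty(0,T;L^2)\cap L^2(0,T;W_0^{1,2})$, with an associated distributional pressure. This space is
embedded in $L^{2+4/d}((0,T)\times\Omega)$, and hence in $L^\sigma$. Applying \eqref{eq:KS} with
$\mathbb G=\KK-u\otimes b$, we see that $\cU$ is a continuous affine map from $L^\sigma$ to $\cW$.
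In particular,
\begin{equation}\label{eq:compact}
\mathcal K:=\{\cU(\KK):|\KK|\le K_0\}\quad\text{is bounded in $\cW$ and relatively compact in }
Z:=L^2(0,T;C(\overline\Omega)^d).
\end{equation}

\subsection{Continuity of the stress}

\begin{lemma}\label{lem:stress}
If $0\le\rho_k\to\rho$ in $L^1(Q)$ and $\rho>0$ a.e., then $\KK[\rho_k]\to\KK[\rho]$ in
$L^\sigma((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
For each $x\in\Omega$ the set $\{q:B(q,x)\in G\}$ is open and contains $0$. By Fubini's theorem,
$\mathfrak B[\rho]>0$ a.e. The maps $\mathfrak A$ and $\mathfrak B$ are bounded and linear from $L^1(Q)$
to $L^1((0,T)\times\Omega)$. Every subsequence therefore has a further subsequence along which the
numerator and the denominator in \eqref{eq:K} converge a.e., and then so does the quotient. Since
$|\KK[\rho_k]|\le K_0$, dominated convergence applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

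By Lemmas \ref{lem:L1} and \ref{lem:stress}, the map
\[
u\longmapsto\cU\bigl(\KK[\av{S_{E[u]}f_0}]\bigr)
\]
is continuous from $Z$ to $Z$, and its range lies in the relatively compact set $\mathcal K$.
Schauder's theorem gives a fixed point $u\in\mathcal K$. Put $f:=S_{E[u]}f_0$. The set $\mathcal K$
depends neither on $\eps$ nor on $f_0$, so \eqref{eq:ent} implies \eqref{eq:entropy}. The other
assertions are contained in Lemmas \ref{lem:L2} and \ref{lem:L1} and, as regards the trace, in Theorem
\ref{thm:trace} below. \qed

\section{Traces and the proof of the chain rule}\label{sec:trace}

We prove Lemma \ref{lem:chain} together with the following theorem. For energy solutions, which are
the solutions to which the trace theorem of \cite[\S5]{SY} is applied, it gives the conclusions of that
section. We make no claim about distributional solutions without a square-integrable $v$-gradient.

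\begin{theorem}\label{thm:trace}
Under the hypotheses of Lemma \ref{lem:chain}, $f$ has a specular trace $\gamma f$ on the sets
$(0,T)\times\Gamma_j\times\R^N$, and
\begin{equation}\label{eq:tracebound}
\int_0^T\!\!\int_{\Gamma_j}\Bigl\langle\frac{(v_j\cdot\nu(r_j))^2}{1+|v|^2}\,(\gamma f)^2\Bigr\rangle\dd S\dd\tau<\infty .
\end{equation}
Green's formula \eqref{eq:green} below holds with $\Phi(s)=s$ for every compactly supported
$w\in C^1_b$ that vanishes on the grazing sets $\{r\in\Gamma_j,\ v_j\cdot\nu(r_j)=0\}$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:chain} and Theorem \ref{thm:trace}]
Write $y=(\tau,r)$ and $a:=(1,v/\eps)$, so that $Y=a\cdot\nabla_y$. Let $Q_t:=(0,t)\times G$, with
outward unit normal $\nn$. Constants in this proof may depend on $\eps$ and $t$.

\smallskip
{\sc Step 1: Regularization.} Take $\varphi=\phi(y)\psi(v)$ in \eqref{eq:hyp}. By \eqref{eq:gauss} and
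the density of $C_c^\infty$ in $X$,
\begin{equation}\label{eq:interior}
\int_Q\av{f\psi\,Y\phi}\dd y=\int_Q\phi\,\av{P\cdot\D\psi}\dd y
\qquad\forall\,\phi\in C_c^\infty(Q),\ \psi\in X .
\end{equation}
Fix a ball in $Q$, with centre $y_0$ and radius $2c$. For $k\ge2$ let
$\Theta_k(y):=y_0+(1-\frac1k)(y-y_0)$, and let $\varsigma_k$ be a standard mollifier in $y$ of radius
$c/k$. Since $Q$ is convex, it contains the ball of radius $2c/k$ about $\Theta_k(y)$ for every
$y\in\overline Q$. Hence
\[
f_k:=(f*\varsigma_k)\circ\Theta_k,\qquad P_k:=(1-\tfrac1k)\,(P*\varsigma_k)\circ\Theta_k
\]
are smooth functions of $y\in\overline Q$ with values in $X$ and $L^2(M\dd v)^N$, respectively. They
converge to $f$ in $L^2(0,T;V)$ and to $P$ in $L^2(0,T;H)^N$. The coefficients of $Y$ do not depend on
$y$, so \eqref{eq:interior} gives, with no error term,
\[
\av{\psi\,Yf_k(y)}=-\av{P_k(y)\cdot\D\psi}\qquad\forall\,y\in\overline Q,\ \psi\in X .
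\]
Let $(g,R)$ stand for $(f_k,P_k)$ or for $(f_k-f_l,P_k-P_l)$. Let $w\in C^1_b$ and let $\Phi''$ be
bounded. Choosing $\psi=\Phi'(g(y))w(y)\in X$ and applying the divergence theorem in $y$, we get
\begin{equation}\label{eq:greenk}
\int_{\pd Q_t}\av{\Phi(g)\,w\;a\cdot\nn}\dd S=\int_{Q_t}\av{\Phi(g)\,Yw-R\cdot\D(\Phi'(g)w)}\dd y .
\end{equation}
All the integrals converge absolutely, by \eqref{eq:gauss}.

\smallskip
{\sc Step 2: Boundary values.} Let $\sd\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to
the distance to $\pd\Omega$ near $\pd\Omega$. Fix $t\in(0,T]$ and put
\[
\omega(y):=\tau(t-\tau)\prod_{j=1}^{J+1}\sd(r_j),\qquad w:=-\frac{Y\omega}{1+|v|^2}.
\]
Then $w\in C_b^1$ and $Yw$ is bounded. On each open face of $Q_t$ we have
$\nabla\omega=-|\nabla\omega|\nn\ne0$. Thus \eqref{eq:greenk} with $\Phi(s)=s^2$ yields
\[
\int_{\pd Q_t}\Bigl\langle\frac{|\nabla\omega|\,(a\cdot\nn)^2}{1+|v|^2}\,(f_k-f_l)^2\Bigr\rangle\dd S
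\le C\bigl(\|f_k-f_l\|^2_{L^2(0,T;V)}+\|P_k-P_l\|^2_{L^2(0,T;H)}\bigr)\to0 .
\]
The weight on the left is positive a.e. So $f_k$ converges in this weighted $L^2$ space, and also in
measure for the finite measure $M\dd v\dd S$ on $\pd Q_t\times\R^N$. We denote the limit by $\gamma f$
on the lateral faces, by $f(0)$ on the bottom and by $f(t)$ on the top. The first two do not depend on
the choice of $t$. The third agrees with the original $f(t)$ for a.e.\ $t$, and we use this
representative from now on.

\smallskip
{\sc Step 3: The initial and boundary conditions.} Take $t=T$. Let $\varphi\in\cT$ have compact
support, vanish near $\tau=T$, and be such that its support meets $\pd Q\times\R^N$ only where the
above weight is positive. We may then pass to the limit in \eqref{eq:greenk} with $g=f_k$,
$\Phi(s)=s$ and $w=\varphi$. Comparison with \eqref{eq:hyp} gives
\[
\frac1\eps\sum_j\int_0^T\!\!\int_{\Gamma_j}\av{\gamma f\,\varphi\;v_j\cdot\nu(r_j)}\dd S\dd\tau=(f(0)-f_0,\varphi(0)).
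\]
Choosing $\varphi\in C_c^1([0,T)\times G\times\R^N)$ shows that $f(0)=f_0$. Next, extend $R_j$ to a
$C^1$ map near $\Gamma_j$ by replacing $\nu$ with $-\nabla\sd$. Let $\psi\in C^1_b$ be supported in a
small neighbourhood of a non-grazing point of $(0,T)\times\Gamma_j\times\R^N$. Then
$\varphi=\psi+\psi\circ R_j$ is admissible. Since $R_j$ preserves $M\dd v$ and reverses the sign of
$v_j\cdot\nu$,
\[
\int_0^T\!\!\int_{\Gamma_j}\av{(\gamma f-\gamma f\circ R_j)\,\psi\;v_j\cdot\nu(r_j)}\dd S\dd\tau=0 .
\]
Hence $\gamma f=\gamma f\circ R_j$ a.e.\ on $(0,T)\times\Gamma_j\times\R^N$.

\smallskip
{\sc Step 4: Passage to the limit.} Suppose first that $\Phi$ has compact support. Then $\Phi(f_k)$,
$\Phi'(f_k)$ and $\Phi''(f_k)$ converge boundedly and in measure, in the interior and on the boundary,
while $P_k\cdot\D f_k$ converges in $L^1$. So for every $w\in C_b^1$, \eqref{eq:greenk} becomes
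\begin{multline}\label{eq:green}
(\Phi(f(t)),w(t))-(\Phi(f_0),w(0))
+\frac1\eps\sum_j\int_0^t\!\!\int_{\Gamma_j}\av{\Phi(\gamma f)\,w\;v_j\cdot\nu(r_j)}\dd S\dd\tau\\
=\int_0^t\bigl[(\Phi(f),Yw)-(P,\D(\Phi'(f)w))\bigr]\dd\tau .
\end{multline}
If $w\in\cT$, the integrand on $\Gamma_j$ is odd under $R_j$. The boundary term then vanishes, and we
have \eqref{eq:chain}.

For general $\Phi$ let $\Phi_l(s):=\Phi(s)\zeta(s/l)$, where $\zeta\in C_c^\infty(\R;[0,1])$ equals $1$
on $[-1,1]$. Uniformly in $l\ge1$ we have $|\Phi_l|\le|\Phi|$, $|\Phi_l'(s)|\le C(1+|s|)$ and
$|\Phi_l''|\le C$. For $\Phi(s)=s^2$ and $\varphi=1$, Fatou's lemma shows that $\sup_t\|f(t)\|<\infty$.
Dominated convergence and \eqref{eq:gauss} now give \eqref{eq:chain} in general. By \eqref{eq:chain}
with $\Phi(s)=s$ the map $t\mapsto f(t)\in H$ is weakly continuous, and by \eqref{eq:chain} with
$\Phi(s)=s^2$ its norm is continuous. Hence $f\in C([0,T];H)$, and Lemma \ref{lem:chain} is proved.

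Finally, use \eqref{eq:green} with the truncations $\Phi_l$ of $s^2$ and with
$w=-v_j\cdot\nabla\sd(r_j)/(1+|v|^2)$. The faces $\Gamma_i$, $i\ne j$, contribute nothing, since $w$ is
invariant under $R_i$. Fatou's lemma gives \eqref{eq:tracebound}. A function $w\in C^1_b$ that vanishes
on the grazing sets satisfies $|w|\le C|v_j\cdot\nu|$ on $\Gamma_j$. If it has compact support, then
\eqref{eq:tracebound} allows us to let $l\to\infty$ in \eqref{eq:green} for the truncations of
$\Phi(s)=s$.
\end{proof}

\section{The small-mass limit and equilibration}\label{sec:SM}

\begin{proof}[Proof of Theorem \ref{thm:sm}]
By \eqref{eq:compact} we may assume that $u_\eps\to u$ in $Z$, so that
$E_\eps:=E[u_\eps]\to E:=E[u]$ in $L^2(0,T;C(\overline G)^N)$. Put
$g_\eps:=\eps^{-1}\nabla_vf_\eps$. By \eqref{eq:L2}, $f_\eps$ is bounded in $L^\infty(0,T;H)$ and
$g_\eps$ is bounded in $L^2(0,T;H)^N$. Along a further subsequence,
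\[
f_\eps\rightharpoonup\eta\ \text{ weakly$^*$ in }L^\infty(0,T;H),\qquad
\av{g_\eps}\rightharpoonup g\ \text{ weakly in }L^2(Q)^N .
\]
The limit $\eta$ is nonnegative. It does not depend on $v$, because $\nabla_vf_\eps=\eps g_\eps\to0$.

\smallskip
{\sc Step 1: The limit equation.} By \eqref{eq:gauss}, $\eps^{-1}\av{vf_\eps}=\beta\av{g_\eps}$. So
\eqref{eq:weak} with $\varphi=\phi(r)\in C^1(\overline G)$ reads
\[
\int_G(\av{f_\eps(t)}-\eta_0)\,\phi\dd r=\beta\int_0^t\!\!\int_G\av{g_\eps}\cdot\nabla\phi\dd r\dd\tau .
\]
The right-hand side converges for every $t$. For a suitable representative of $\eta$ it follows that
$\av{f_\eps(t)}\rightharpoonup\eta(t)$ in $L^2(G)$ for \emph{every} $t$, and that
\begin{equation}\label{eq:cont}
\int_G(\eta(t)-\eta_0)\,\phi\dd r=\beta\int_0^t\!\!\int_Gg\cdot\nabla\phi\dd r\dd\tau
\qquad\forall\,\phi\in W^{1,2}(G).
\end{equation}
In particular $\eta(t)$ has unit mass. Next, take for $\psi$ in \eqref{eq:interior} the components of
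$\eps v$. For $\phi\in C_c^\infty(Q)$ this gives
\[
\int_Q\av{f_\eps\,v\,(\eps\,\pd_t\phi+v\cdot\nabla_r\phi)}\dd y=\int_Q\phi\,\av{\kappa g_\eps-f_\eps E_\eps}\dd y .
\]
Since $\av{v\otimes v}=\beta\mathbb I$, in the limit
\begin{equation}\label{eq:fick}
-\beta\nabla_r\eta=\kappa g-\eta E .
\end{equation}
Thus $\eta\in L^2(0,T;W^{1,2}(G))$ and $\beta g=\cJ$. By \eqref{eq:cont},
$\pd_t\eta\in L^2(0,T;W^{1,2}(G)')$. Hence $\eta\in C([0,T];L^2(G))$, and $\eta$ is a weak solution of
\eqref{eq:limit}.

The usual parabolic chain rule allows us to test this equation with $\Phi'(\eta)$ when $\Phi''$ is
bounded. In view of \eqref{eq:fick}, the result is
\begin{equation}\label{eq:ident0}
\int_G\Phi(\eta(t))\dd r+\int_0^t\!\!\int_G\Phi''(\eta)\,(\kappa g-\eta E)\cdot g\dd r\dd\tau=\int_G\Phi(\eta_0)\dd r .
\end{equation}
This is \eqref{eq:ident} with $(\eta,g)$ in place of $(f,\D f)$. Therefore \eqref{eq:master} and
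\eqref{eq:L2} hold with the same replacement. This reasoning applies to any weak solution of the
linear problem \eqref{eq:limit}, with $g:=\cJ/\beta$, so weak solutions are unique.

\smallskip
{\sc Step 2: Strong convergence.} Let $\alpha:=\|E\|_{L^\infty(G)}^2$. For fixed $t$, consider the
quadratic form
\[
\cQ_t(h,\ell):=\tfrac12\|h(t)\|^2+\int_0^t(\kappa\ell-hE,\ell)\dd\tau .
\]
The identities \eqref{eq:ident} and \eqref{eq:ident0} with $\Phi(s)=s^2/2$ say that
\[
\cQ_t(f_\eps,g_\eps)=\tfrac12\|\eta_0\|^2+\int_0^t(f_\eps(E_\eps-E),g_\eps)\dd\tau
\ \longrightarrow\ \tfrac12\|\eta_0\|^2=\cQ_t(\eta,g).
\]
Set $h_\eps:=f_\eps-\eta$ and $\ell_\eps:=g_\eps-g$. Expanding the quadratic form,
\[
\cQ_t(f_\eps,g_\eps)-\cQ_t(\eta,g)-\cQ_t(h_\eps,\ell_\eps)
=(h_\eps(t),\eta(t))+\int_0^t\bigl[(\ell_\eps,2\kappa g-\eta E)-(h_\eps,E\cdot g)\bigr]\dd\tau .
\]
The functions $\eta(t)\in L^2(G)$, $2\kappa g-\eta E\in L^2(Q)^N$ and $E\cdot g\in L^1(0,T;L^2(G))$ are
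fixed and independent of $v$. By the weak convergences established above, the right-hand side tends to
$0$. Hence $\cQ_t(h_\eps,\ell_\eps)\to0$ for every $t$. By Young's inequality,
\begin{equation}\label{eq:last}
\|h_\eps(t)\|^2+\kappa\int_0^t\|\ell_\eps\|^2\dd\tau
\le2\cQ_t(h_\eps,\ell_\eps)+\frac1\kappa\int_0^t\alpha\|h_\eps\|^2\dd\tau .
\end{equation}
The functions $\|h_\eps(\cdot)\|^2$ are uniformly bounded. By Fatou's lemma,
$\Lambda(t):=\limsup_{\eps\to0}\|h_\eps(t)\|^2$ satisfies
$\Lambda(t)\le\kappa^{-1}\int_0^t\alpha\Lambda\dd\tau$, so $\Lambda\equiv0$ by Gronwall's lemma. Thus
$f_\eps(t)\to\eta(t)$ in $H$ for every $t$, and $f_\eps\to\eta$ in $L^p(0,T;H)$ for all $p<\infty$.
Returning to \eqref{eq:last}, we find that $g_\eps\to g$ in $L^2(0,T;H)^N$. The convergence of
$\eps^{-1}\av{vf_\eps}=\beta\av{g_\eps}$ and of $\av{v\otimes v\,f_\eps}$ follows from the
Cauchy--Schwarz inequality in $v$.

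\smallskip
{\sc Step 3: The stress.} The analogue of \eqref{eq:master} for $\eta$, with $\Phi=\Phi_\delta$, shows
that $\Phi_\delta'(\eta)g$ is bounded in $L^2(Q)^N$ as $\delta\to0$. By \eqref{eq:fick} and
\eqref{eq:Phid}, so is
\[
\beta\nabla_r\Phi_\delta(\eta)=\eta\,\Phi_\delta'(\eta)E-\kappa\,\Phi_\delta'(\eta)g .
\]
The indicator of $\{\eta=0\}$ thus has a square-integrable $r$-gradient, and so depends on $t$ alone.
It vanishes, because $\eta(t)$ has unit mass. Lemma \ref{lem:stress} now gives
$\KK[\av{f_\eps}]\to\KK[\eta]$ in $L^\sigma$, whence
\[
u_\eps=\cU(\KK[\av{f_\eps}])\to\cU(\KK[\eta])\qquad\text{in }\cW .
\]
Therefore $u=\cU(\KK[\eta])$, and the proof is complete.
\end{proof}

\begin{remark}
For a general datum satisfying \eqref{eq:ini}, the estimate \eqref{eq:entropy} shows that the $f_\eps$ of
Theorem \ref{thm:ex} are uniformly integrable and that $\nabla_vf_\eps=O(\eps)$ in $L^2(0,T;L^1(m))$.
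A subsequence therefore converges weakly in $L^1$ to a function independent of $v$. This is the form of
equilibration obtained for such data at the beginning of \cite[\S6]{SY}.
\end{remark}

\end{document}
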